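\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\Const}{C_\#}
\newcommand{\const}{c_\#}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
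\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bV}{\mathbf V}
\newcommand{\ho}{\hat\omega}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Edgeworth expansions for fast-slow systems]{Sharp local limit theorem and Edgeworth expansions for fast-slow partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully coupled fast-slow maps whose fast variable is driven by an expanding map. For $\cC^4$ maps with one slow variable we prove a local limit theorem for the fluctuations about the averaged motion. It has the optimal error and applies to all Borel sets, down to exponentially small measure. For smooth maps we obtain the complete Edgeworth expansion at the same resolution, in any dimension (for convex sets if there are several slow variables). This sharpens the local limit theorem of De Simoi and Liverani. The main tool is an energy inequality for the transfer operator of the coupled map, uniform in the ratio of the time scales.
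\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fine distribution of the slow variable for maps
\[
F_\ve(x,\theta)=(f(x,\theta),\theta+\ve\omega(x,\theta)),
\]
where each $f(\cdot,\theta)$ is expanding and $\ve$ is small. For $n$ of order $\ve^{-1}$ the slow variable $\theta_n$ follows an averaged differential equation, up to Gaussian fluctuations of size $\sqrt\ve$. We determine how accurate the Gaussian description is and down to which scale it holds.

Averaging and large deviations for fully coupled systems are treated by Kifer \cite{Ki}, and the central limit theorem by Dolgopyat \cite{Do05} and Bakhtin \cite{Ba04}. Bakhtin also obtains Cram\'er asymptotics, which do not give local information. The local limit theorem is due to De Simoi and Liverani \cite[Theorem 2.8]{DL}, and it is a key ingredient in the study of the long time behavior of $F_\ve$ in \cite{DL2,DFF}. It applies to $\cC^4$ maps of $\bT^2$, has relative error $\ve^{1/2-7\beta}$, and resolves intervals of values of $\theta_n$ longer than $\ve^{3/2-\beta}$, where $\beta>0$. In \cite[Remark 2.9]{DL} an Edgeworth correction of size $\sqrt\ve$ is anticipated, but not established. We know of no sharper local result for these systems.

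Much more is known when the sum does not act back on the dynamics. See \cite{FL} for Edgeworth expansions over a fixed map, \cite{DH} for local limit theorems along a prescribed sequence of expanding maps, and \cite{HW} for expansions of all orders for Markov chains with a prescribed slowly varying parameter. Castorrini and Fernando \cite{CF} prove such expansions, as $n\to\infty$, for Birkhoff sums over a fixed partially hyperbolic map. This is a different limit from ours, and their hypotheses exclude the displacement of the central variable as an observable.

We improve the theorem of \cite{DL} in three respects.
\begin{itemize}
\item Under the same hypotheses the error is $\cO(\sqrt\ve)$, and more generally $\cO(n^{-1/2})$ at every time $n\le T\ve^{-1}$. This is optimal.
\item Intervals longer than $\ve^{3/2-\beta}$ are replaced by arbitrary Borel sets of measure larger than $e^{-cn}$. This is optimal up to the value of $c$.
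\item For $\cC^\infty$ maps there is an Edgeworth expansion to every order, with any number of fast and slow variables. With one slow variable it holds in total variation.
\end{itemize}
We do not address large deviations, or invertible fast dynamics.

The proof in \cite{DL} approximates the map, on short time blocks, by one with a deterministic slow variable, and then applies Dolgopyat's estimate \cite{Do98}. The error of that approximation limits the frequencies that can be reached. Here we work with the transfer operator of the coupled map and show that it dissipates a suitable energy, as a parabolic equation does. The dissipation comes from the transversality of unstable directions. The use of transversality for Sobolev estimates is due to Tsujii and others \cite{AGT,Ts,Fa}, and was developed for partially hyperbolic maps, including fast-slow ones, in \cite{CL}. What is new is a single inequality that is uniform in $\ve$, has the correct diffusive strength at all frequencies, and follows from one integration by parts. The form of the energy is inspired by hypocoercivity \cite{Vi}, and we exploit it by Nash's argument \cite{Na} in the Fourier splitting form of Schonbek \cite{Sc}. Only very low frequencies then have to be computed. For these we use a WKB expansion with a boundary layer, a classical device \cite{VB}. Expansions of this nature in averaging theory go back to Bakhtin \cite{Ba00,Ba04}.

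The paper is organized as follows. Section \ref{sec:results} contains the statements, and Section \ref{sec:graphs} some elementary geometric estimates. In Section \ref{sec:llt} we deduce the theorems from three propositions, which are proved in Sections \ref{sec:energy}, \ref{sec:remove} and \ref{sec:char}. Appendix \ref{app:frozen} collects what we need about the fast dynamics at fixed $\theta$, and Appendix \ref{app:gauss} contains a computation used for the $\cC^4$ result.

\subsubsection*{\bf Notation}
The symbols $\Const,\const>0$ and $\gamma\in(0,1)$ denote constants that may change at each occurrence. They may depend on the system, on $T$, on the bounds for the initial data and on the number of derivatives or terms under consideration, but never on $\ve$ or on time. The same goes for $\cO(\cdot)$. For a function, $\|\cdot\|$ is the $L^2$ norm. The Lebesgue measure of a set $E$ is $|E|$, and $\Leb[g]=\int_{\bT^m}g$.

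\section{The system and the results}\label{sec:results}

Let $f\in\cC^r(\bT^m\times\bT^d,\bT^m)$ and $\omega\in\cC^r(\bT^m\times\bT^d,\bR^d)$, with $4\le r\le\infty$, and let $F_\ve$ be as above. We always lift $\theta$ to $\bR^d$. Writing $f_\theta=f(\cdot,\theta)$, we assume:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} there is $\lambda>1$ such that $|\partial_xf\,v|\ge\lambda|v|$ at every point, for every $v\in\bR^m$;
\item\label{A2} for no $\theta$ and no $\xi\in\bR^d\setminus\{0\}$ is $\xi\cdot\omega(\cdot,\theta)$ of the form $g\circ f_\theta-g+a$, with $g$ continuous and $a$ constant.
\end{enumerate}
For $m=d=1$ and $r=4$ these hold under the hypotheses of \cite{DL}.

Let $h_\theta$ be the invariant probability density of $f_\theta$. Set $\bar\omega(\theta)=\int\omega h_\theta\,dx$ and $\ho=\omega-\bar\omega$. The Green--Kubo matrix $\Gamma(\theta)$ is the symmetric matrix given by
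\[
\langle\Gamma\xi,\xi\rangle=\int(\xi\cdot\ho)^2h_\theta\,dx+2\sum_{l\ge1}\int(\xi\cdot\ho)\circ f_\theta^l\;(\xi\cdot\ho)\,h_\theta\,dx .
\]
It is positive definite by \ref{A2}. We denote by $\bar\theta(t,\theta)$ the flow of $\dot\theta=\bar\omega(\theta)$.

The initial condition is
\begin{equation}\label{eq:initial}
(x_0,\theta_0)=(x,\theta_*+\ve G(x)),\qquad x\text{ distributed with density }\rho,
\end{equation}
where $\theta_*\in\bR^d$ and $G:\bT^m\to\bR^d$. With $(x_n,\theta_n)=F_\ve^n(x_0,\theta_0)$, the object of study is
\[
Y_n=\frac{\theta_n-\bar\theta(\ve n,\theta_*)}{\ve\sqrt n}.
\]
For $t\ge0$ let $\fg_t$ be the centered Gaussian density on $\bR^d$ with covariance
\[
\Sigma_t=\int_0^1J_\vs\,\Gamma(\bar\theta(t\vs,\theta_*))\,J_\vs^{\mathsf T}\,d\vs,\qquad
J_\vs=(\partial_\theta\bar\theta)\big(t(1-\vs),\bar\theta(t\vs,\theta_*)\big).
\]

\subsection{The Local Limit Theorem}

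\begin{thm}\label{thm:llt}
Let $d=1$, $r=4$ and assume \ref{A1}, \ref{A2}. For all $T,B>0$ there are $C,c>0$ with the following property. If $\|G\|_{\cC^3}+\|\rho\|_{BV}+\|\rho\|_\infty\le B$, then for all $\theta_*$, all $\ve>0$, all $1\le n\le T\ve^{-1}$ and every Borel set $E\subset\bR$,
\begin{equation}\label{eq:llt}
\left|\bP(Y_n\in E)-\int_E\fg_{\ve n}\right|\le\frac{C}{\sqrt n}\,|E|+Ce^{-cn}.
\end{equation}
\end{thm}

\begin{rem}
The initial measures of \cite[Theorem 2.8]{DL} are convex combinations of standard pairs lying within $\cO(\ve)$ of $\theta_*$. After extending its curve to the whole circle, each such pair has the form \eqref{eq:initial} with a uniform $B$. Hence Theorem \ref{thm:llt} applies to these measures.

To compare the statements, let $t=\ve n$ be bounded away from zero and set $\Delta^\ve(t)=\sqrt t\,Y_n$ and $\sigma_t^2=t\Sigma_t$. For all $\kappa\in\bR$ and all Borel subsets $I$ of a fixed compact interval, \eqref{eq:llt} gives
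\[
\left|\frac{\bP(\Delta^\ve(t)\in\sqrt\ve I+\kappa)}{\sqrt\ve}-\frac{e^{-\kappa^2/2\sigma_t^2}}{\sigma_t\sqrt{2\pi}}\,|I|\right|\le\Const\sqrt\ve\,|I|+\Const e^{-\const/\ve}.
\]
The bound in \cite{DL}, for intervals $I$, is $C_\beta(\ve^{1/2-7\beta}|I|+\ve^{1/2-\beta})$.
\end{rem}

\subsection{The Edgeworth expansion}

Call a set $E\subset\bR^d$ \emph{admissible} if $d=1$ and $E$ is Borel, or if $d\ge2$ and $E$ is Borel and convex.

\begin{thm}\label{thm:edge}
Let $m,d\ge1$, let $f,\omega,G,\rho$ be $\cC^\infty$, assume \ref{A1}, \ref{A2}, and fix $\theta_*$ and $T>0$. There exist $c>0$ and polynomials $P_j(t,\cdot)$ on $\bR^d$, $j\ge1$, with coefficients smooth in $t\in[0,T]$, for which the following holds. Put
\[
\fp_{n,K}(y)=\fg_{\ve n}(y)\Big[1+\sum_{j=1}^Kn^{-j/2}P_j(\ve n,y)\Big].
\]
For all integers $K,M\ge0$ there is $C>0$ such that, for all $\ve>0$, all $1\le n\le T\ve^{-1}$ and every admissible $E$,
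\begin{equation}\label{eq:edge}
\left|\bP(Y_n\in E)-\int_E\fp_{n,K}\right|\le\frac{C}{n^{(K+1)/2}}\int_E\frac{dy}{(1+|y|)^M}+Ce^{-cn}.
\end{equation}
In particular, if $d=1$, the law of $Y_n$ differs from $\fp_{n,K}\,dy$ by $\cO(n^{-(K+1)/2})$ in total variation.
\end{thm}

The polynomials are produced by the recursion of Section \ref{sec:char}.

\begin{rem}[Optimality]\label{rem:sharp}
(a) For every smooth system and every $t$ there is a smooth $\rho$ such that, with $G=0$, we have $P_1(t,\cdot)\ne0$; see Remark \ref{rem:q1}. So the factor $n^{-1/2}$ in \eqref{eq:llt} cannot be improved.

(b) Let $m=d=1$ and $\inf\rho>0$. As a function of $x$, $Y_n$ has a maximum, and its second derivative is at most $e^{\Const n}$. Hence for some $C_0>0$ and every $a\in(0,1)$ there is an interval of length $a$ with probability at least $e^{-C_0n}\sqrt a$. The choice $a=e^{-4C_0n}$ shows that the last term of \eqref{eq:llt} and \eqref{eq:edge} cannot be superexponentially small.

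(c) If $d>m$ the law of $Y_n$ is singular, so some restriction on $E$ is needed.
\end{rem}

Both theorems are trivial for bounded $n$. We therefore assume throughout that $n$ is large, and hence that $\ve\le T/n$ is small.

\section{Inverse branches and unstable graphs}\label{sec:graphs}

We mostly use the variable $z=\theta/\ve$. The map then acts on $\bX=\bT^m\times\bR^d$ by
\[
F(x,z)=(f(x,\ve z),z+\omega(x,\ve z)).
\]
A function of $(x,\theta)$, such as $h(x,\theta)=h_\theta(x)$, is regarded as a function on $\bX$ through $\theta=\ve z$. The gradient $\nabla=(\nabla_x,\nabla_z)$ and all norms on $\bX$ refer to the variables $(x,z)$. We write $z_k=\theta_k/\ve$, $z_*=\theta_*/\ve$ and $\bar z_k=\bar\theta(\ve k,\theta_*)/\ve$.

The transfer operators of $F$ and $f_\theta$ with respect to Lebesgue measure are $\cL$ and $\cL_\theta$. For $u$ on $\bX$ we set
\[
u^\flat(z)=\int u(x,z)\,dx,\qquad\hat u(\sigma)=\int e^{i\sigma\cdot z}u^\flat(z)\,dz .
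\]

\subsection{Distortion}
The lift of $f$ satisfies $f(x+k,\theta)=f(x,\theta)+Ak$ for $k\in\bZ^m$, where $A$ is an integer matrix. By \ref{A1}, $|Ak|\ge\lambda|k|$ on $\bZ^m$, so $1$ is not an eigenvalue of $A$. For small $\ve$ the lift of $F$ is a diffeomorphism of $\bR^m\times\bR^d$. Let $x^k$ and $\theta^k$ be the $x$ and $\theta$ components of $F^{-k}$.

\begin{lem}\label{lem:distortion}
For $k\le T\ve^{-1}$ and $1\le j\le r$:
\begin{enumerate}
\item $|D^j_{x,\theta}x^k|+|D^j_{x,\theta}\theta^k|\le\Const$;
\item $|D^j_{x,z}x^k|\le\Const(\gamma^k+\ve)$ and $|D^j_{x,z}\theta^k|\le\Const\ve$;
\item if $j\le r-1$, the derivatives of order $j$ of $\log|\det DF^{-k}|$ are $\cO(k)$ in the variables $(x,\theta)$ and $\cO(1)$ in the variables $(x,z)$.
\end{enumerate}
Consequently, for $s\le r-1$,
\begin{equation}\label{eq:Ws1}
\|\cL^ku\|_{W^{s,1}}\le\Const\sum_{j\le s}\|\nabla_z^ju\|_{L^1}+\Const(\gamma^k+\ve)\|u\|_{W^{s,1}}.
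\end{equation}
\end{lem}

\begin{proof}
We use induction on $j$. In either set of variables let $a_k=|D^jx^k|$ and $b_k=|D^j\theta^k|$. The chain rule gives, for some $\gamma_0<1$,
\[
a_{k+1}\le\gamma_0a_k+\Const(b_k+\nu_k),\qquad b_{k+1}\le b_k+\Const\ve(a_k+b_k+\nu_k).
\]
Here $\nu_k$ is a sum of products of derivatives of lower order, and $\nu_k=0$ if $j=1$. Summing the first inequality, inserting the result in the second, and using Gronwall's lemma, we get
\[
b_k\le\Const\Big(b_0+\ve a_0+\ve\sum_{i<k}\nu_i\Big).
\]
In case (a), $\nu_i\le\Const$, so $b_k\le\Const$. In case (b), $b_0\le\Const\ve$ and $\nu_i\le\Const(\gamma^i+\ve)$, so $b_k\le\Const\ve$. The first inequality then bounds $a_k$.

For (c), write the logarithm as $\sum_{i<k}\log|\det DF^{-1}|(x^i,\theta^i)$. For \eqref{eq:Ws1}, differentiate $u\circ F^{-k}|\det DF^{-k}|$ on each branch, and note that every $x$-derivative of $u$ is multiplied by a derivative of $x^k$.
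\end{proof}

\subsection{The image of a graph}
We start from $(x,z+G(x))$, with $z\in\bR^d$ a parameter and $G\in\cC^{r-1}$, and parametrize the image by its fast coordinate. Let $\bT_n=\bR^m/A^n\bZ^m$.

\begin{lem}\label{lem:graph}
For $1\le n\le T\ve^{-1}$ there are maps $X:\bT_n\times\bR^d\to\bT^m$ and $Z:\bT_n\times\bR^d\to\bR^d$ such that $X(\cdot,z)$ is a diffeomorphism and
\[
F^n\big(X(y,z),z+G(X(y,z))\big)=(y\bmod\bZ^m,Z(y,z)).
\]
Let $W=|\det\partial_yX|$. The derivatives of $X$, $Z$ and $\log W$ in $(y,z)$, of orders $1\le j\le r-2$, are $\cO(1)$.

Moreover, the expectation of $\vf(z_n)$ for this initial condition, namely
\[
\Phi(z)=\int_{\bT_n}\vf(Z)\rho(X)W\,dy,
\]
satisfies
\begin{equation}\label{eq:Phi}
|\nabla^j\Phi|\le\Const\sum_{i=0}^jn^{-(j-i)/2}\|\nabla^i\vf\|_\infty,\qquad1\le j\le r-2 .
\end{equation}
The constant depends on $\rho$ through $\|\rho\|_{\cC^j}$, and for $j=1$ only through $\|\rho\|_\infty+\|\rho\|_{W^{1,1}}$.
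\end{lem}

\begin{proof}
For a large constant $M_c$ the cone $\{|dx|\le M_c|d\theta|\}$ is invariant under $DF^{-1}$, and on it each step multiplies $|d\theta|$ by $1+\cO(\ve)$. So for fixed $y$ the map
\[
\theta'\mapsto(\theta^n-\ve G(x^n))(y,\theta')
\]
has a derivative with uniformly bounded inverse. By Hadamard's theorem it is a diffeomorphism of $\bR^d$. Call its inverse $\Theta(y,\theta)$, and put $Z=\Theta/\ve$ and $X=x^n(y,\Theta)$. The inverse of $X(\cdot,z)$ is the first component of $x\mapsto F^n(x,z+G(x))$, and
\[
W=|\det DF^{-n}|(y,\Theta)\,|\det\partial_\theta\Theta|.
\]
Lemma \ref{lem:distortion} and the implicit function theorem give the bounds in $(y,z)$. Applied in the variable $\theta=\ve z$, they also give, for $1\le j\le r-2$,
\[
|\partial_\theta^jX|+|\partial_\theta^j\Theta|\le\Const,\qquad|\partial_\theta^j\log W|\le\Const n .
\]

Since $\int W\,dy=1$ for every value of $\theta$, Taylor's formula for $\log W$ yields
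\[
\int e^{a\cdot\partial_\theta\log W}\,W\,dy\le e^{\Const n|a|^2},\qquad a\in\bR^d .
\]
Hence $\int|\partial_\theta\log W|^jW\,dy\le\Const n^{j/2}$ for all $j$. Together with the bounds on the higher derivatives of $\log W$, this gives $\int|\partial_\theta^jW|\,dy\le\Const n^{j/2}$. Thus
\[
\int|\nabla_z^jW|\,dy\le\Const(\ve\sqrt n)^j\le\Const n^{-j/2},\quad|\nabla_z^jX|\le\Const\ve^j,\quad|\nabla_z^jZ|\le\Const\ve^{j-1},
\]
and \eqref{eq:Phi} follows by Leibniz' rule.
\end{proof}

\section{Local Limit Theorem and Edgeworth expansion}\label{sec:llt}

In this section we state the three main estimates and derive the theorems from them.

\subsection{Regularization}
Let $\rho_\eta$ be a mollification of $\rho$ at scale $\eta\le1$, and let $\psi_\eta$ be a standard nonnegative mollifier on $\bR^d$. Set
\[
u^\eta_0(x,z)=\rho_\eta(x)\psi_\eta(z-z_*-G(x)),\qquad u_k^\eta=\cL^ku_0^\eta .
\]
Then $\|u_0^\eta\|_{H^s}\le\Const\eta^{-s-d}$. Also $\|\rho-\rho_\eta\|_{L^1}\le\Const\eta$ and $\|\rho_\eta\|_\infty+\|\rho_\eta\|_{W^{1,1}}\le\Const$. So \eqref{eq:Phi} gives
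\begin{equation}\label{eq:weak}
\Big|\bE\,\vf(z_k)-\int\vf\,(u^\eta_k)^\flat\Big|\le\Const\eta\|\vf\|_{\cC^1},\qquad1\le k\le T\ve^{-1}.
\end{equation}

Given $n$, put $\eta_1=e^{-n^{1/3}}$ and
\[
p_n(y)=n^{d/2}(u_n^{\eta_1})^\flat(\bar z_n+\sqrt n\,y).
\]

\begin{prop}[Regularization]\label{prop:remove}
In the setting of either theorem, for every admissible $E$,
\[
\Big|\bP(Y_n\in E)-\int_Ep_n\Big|\le\Const e^{-\const n^{1/3}}|E|+\Const e^{-\const n}.
\]
\end{prop}

\subsection{High and low frequencies}
At time $k$ we expect densities to vary in $z$ on the scale $\sqrt k$. Accordingly we define
\[
\|u\|_{s,k}^2=\sum_{j=0}^{s-1}k^j\|\nabla_z^ju\|_{H^{s-j}}^2,\qquad|u^\flat|_{s,k}^2=\sum_{j=0}^{s-1}k^j\|\nabla^ju^\flat\|^2 .
\]

\begin{prop}[Smoothing]\label{prop:smooth}
Let $s$ be an integer with $1\le s\le r-2$, and let $\ve$ be small.
\begin{enumerate}
\item For all $k\ge0$, $\|\cL^ku\|_{H^s}\le\Const\gamma^k\|u\|_{H^s}+\Const\|u\|_{L^1}$.
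\item There is $N\in\bN$, and for each $b\ge0$ there is $R\ge1$, such that the following holds for large $n\le T\ve^{-1}$. Let $\cI=\{k\in[\sqrt n,n]:k\equiv n\bmod N\}$. Suppose that $e_k,\varrho_k\in H^s\cap L^1$, $k\in\cI$, satisfy $e_{k+N}=\cL^N(e_k+\varrho_k)$ for $k<n$. Suppose also that $\|e_{\min\cI}\|_{H^s}\le B_0$ and that, for $k\in\cI$,
\[
\|\varrho_k\|_{s,k}+\sqrt k\,|\varrho_k^\flat|_{s,k}\le B_0k^{-b-\frac d4-\frac12},\qquad\sup_{|\sigma|\le R/\sqrt k}|\hat e_k(\sigma)|\le B_0k^{-b}.
\]
Then $\|e_n\|_{s,n}\le\Const B_0\,n^{-b-d/4}$.
\end{enumerate}
\end{prop}

\begin{prop}[Low frequencies]\label{prop:char}
Let $t=\ve n\le T$.
\begin{enumerate}
\item In the setting of Theorem \ref{thm:llt}, for each $R$ there is $C_R$ such that
\[
\big|\bE e^{i\xi Y_n}-e^{-\frac12\Sigma_t\xi^2}\big|\le C_Rn^{-1/2},\qquad|\xi|\le R .
\]
\item In the setting of Theorem \ref{thm:edge}, there are polynomials $q_j(t,\cdot)$, smooth in $t\in[0,T]$, with the following property. For each $K$ there is $D\ge0$ such that, for $|\xi|\le\sqrt n$,
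\[
\Big|\bE e^{i\xi\cdot Y_n}-e^{-\frac12\langle\Sigma_t\xi,\xi\rangle}\Big[1+\sum_{j=1}^K\frac{q_j(t,\xi)}{n^{j/2}}\Big]\Big|\le\Const\frac{(1+|\xi|)^D}{n^{(K+1)/2}} .
\]
\end{enumerate}
\end{prop}

\subsection{Proof of the theorems}
By Proposition \ref{prop:smooth}(a), for each finite $s\le r-2$,
\begin{equation}\label{eq:start}
\|u_k^{\eta_1}\|_{H^s}\le\Const\qquad\text{for }k\ge\sqrt n .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:edge}]
Define $P_j$ by
\[
\int e^{i\xi\cdot y}P_j(t,y)\fg_t(y)\,dy=q_j(t,\xi)e^{-\frac12\langle\Sigma_t\xi,\xi\rangle}.
\]
Apply Proposition \ref{prop:smooth}(b) with $e_k=u_k^{\eta_1}$, $\varrho_k=0$ and $b=0$. Its hypotheses hold by \eqref{eq:start} and because $|\hat e_k|\le1$. After rescaling, we obtain $\|p_n\|_{H^s}\le\Const$ for every $s$.

Use Proposition \ref{prop:char}(b) with $K+1$ terms, let $D$ be the corresponding exponent, and set $\alpha=\frac1{2(D+d)}$. By that proposition and \eqref{eq:weak},
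\[
\int_{|\xi|\le n^\alpha}|\hat p_n-\hat\fp_{n,K}|\,d\xi\le\Const n^{-(K+1)/2}.
\]
By Cauchy--Schwarz the integral over $|\xi|>n^\alpha$ is $\cO(n^{-\alpha(s-d/2)})$. Taking $s$ large gives
\[
\|p_n-\fp_{n,K}\|_\infty\le\Const n^{-(K+1)/2}.
\]
Proposition \ref{prop:remove} now yields \eqref{eq:edge} for $M=0$, with $c$ independent of $K$.

For general $M$, note that $Y_n$ always lies in a ball $\{|y|\le\Const\sqrt n\}$. The integral of $|\fp_{n,K}|$ outside this ball is $\cO(e^{-cn})$, with $c$ independent of $K$. Inside it, $n^{-M/2}\le\Const(1+|y|)^{-M}$. It thus suffices to apply the case $M=0$, with $K+M$ terms, to the intersection of $E$ with the ball.
\end{proof}

With only four derivatives this interpolation would lose part of the rate. Instead we compare $u_k^{\eta_1}$ with an approximate solution, constructed in Appendix \ref{app:gauss}.

\begin{lem}\label{lem:gauss}
Let $d=1$ and $N\in\bN$, and let $g_k$ be the Gaussian density with mean $\bar z_k$ and variance $k\Sigma_{\ve k}$. There are functions $U_k$ on $\bX$, uniformly bounded in $H^2\cap L^1$, with $U_k^\flat=g_k$ and the following property. For $2N\le k\le T\ve^{-1}$, the function $\varrho_k=\cL^NU_{k-N}-U_k$ satisfies
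\[
\|\varrho_k\|_{2,k}+\sqrt k\,|\varrho_k^\flat|_{2,k}\le\Const k^{-5/4},\qquad\|\varrho_k^\flat\|_{L^1}\le\Const k^{-3/2}.
\]
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:llt}]
Take $N$ and $R$ from Proposition \ref{prop:smooth}(b) with $s=2$ and $b=\frac12$. Let $e_k=u_k^{\eta_1}-U_k-\varrho_k$. Then $e_{k+N}=\cL^N(e_k+\varrho_k)$, and $\|e_k\|_{H^2}\le\Const$ on $\cI$ by \eqref{eq:start}. For $|\sigma|\le R/\sqrt k$, we combine \eqref{eq:weak}, Lemma \ref{lem:gauss} and Proposition \ref{prop:char}(a) at time $k$ to get
\[
|\hat e_k(\sigma)|\le|\bE e^{i\sigma z_k}-\hat g_k(\sigma)|+\Const(\eta_1+k^{-3/2})\le\Const k^{-1/2}.
\]
Therefore $\|e_n\|_{2,n}\le\Const n^{-3/4}$.

The function $w=(u_n^{\eta_1})^\flat-g_n=e_n^\flat+\varrho_n^\flat$ thus satisfies $\|w\|\le\Const n^{-3/4}$ and $\|w'\|\le\Const n^{-5/4}$. Hence $\|w\|_\infty\le(\|w\|\|w'\|)^{1/2}\le\Const n^{-1}$, that is,
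\[
\|p_n-\fg_{\ve n}\|_\infty\le\Const n^{-1/2}.
\]
We conclude by Proposition \ref{prop:remove}.
\end{proof}

\section{The energy inequality}\label{sec:energy}

Here we prove Proposition \ref{prop:smooth}. The idea is that the transfer operator averages over inverse branches, so it lowers the $L^2$ norm unless all branches give nearly the same function. Each branch gives a function that is almost constant along its own unstable direction. These directions differ, so the branches can agree only if the gradient is small.

Until $N$ is fixed in Lemma \ref{lem:energy}, the constants $\Const,\const$ do not depend on $N$, while $C_N$ may. We take $\ve$ small depending on $N$.

\subsection{Transversality}
Let $\cM=\cL^N$. The inverse branches of $F^N$ have the form
\[
\fh_\iota(x,z)=(x_\iota,z-\omega_\iota),
\]
where $x_\iota$ and $\omega_\iota$ are $\cC^r$ functions of $(x,\theta,\ve)$. They are defined only locally, but all sums over $\iota$ below are defined globally. Put $v_\iota=v\circ\fh_\iota$ and
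\[
\cP v=\frac{\cM(hv)}{\cM h}=\sum_\iota p_\iota v_\iota,\qquad\cQ v=v-(\cP v)\circ F^N .
\]
The weights $p_\iota$ are positive $\cC^{r-2}$ functions of $(x,\theta,\ve)$, with sum $1$. Define the $m\times d$ matrices
\[
a_\iota=(\partial_x\omega_\iota)^{\mathsf T},\qquad\bar a=\sum_\iota p_\iota a_\iota .
\]

The next lemma is a variant of the known equivalence between non-integrability and the absence of a cohomology; see \cite[Proposition 7.4]{AGY} and \cite[Appendix B]{DL}.

\begin{lem}\label{lem:uni}
There is $c_0>0$ such that, for all large $N$, we have $|D_{x,z}x_\iota|\le2\lambda^{-N}$, $|a_\iota|\le\Const$ and
\begin{equation}\label{eq:uni}
\sum_\iota p_\iota|(a_\iota-\bar a)\xi|^2\ge c_0|\xi|^2\qquad\text{on }\bX,\text{ for all }\xi\in\bR^d .
\end{equation}
\end{lem}

\begin{proof}
By continuity and compactness it suffices to treat $\ve=0$. Then the $p_\iota$ are the probabilities of the first $N$ steps of a Markov chain $x,x_{-1},x_{-2},\dots$ of successive $f_\theta$-preimages, and
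\[
a_\iota\xi=\sum_{k=1}^N(\partial x_{-k}/\partial x)^{\mathsf T}\nabla_x(\xi\cdot\omega)(x_{-k},\theta).
\]
The $k$-th term is $\cO(\lambda^{-k})$, which gives the upper bounds. As $N\to\infty$ the sum converges uniformly to a continuous function $a_\infty\xi$ of the backward orbit. The left side of \eqref{eq:uni} converges, uniformly for $|\xi|=1$, to the variance of $a_\infty\xi$. This variance is therefore continuous in $(x,\theta,\xi)$, and it is enough to show that it never vanishes.

Suppose that it vanishes at $(x,\theta,\xi)$. Every finite backward path has positive probability, so $a_\infty\xi$ is the same on all backward orbits of $x$. The same is then true at each iterated preimage of $x$. These are dense, so it is true at every point of $\bT^m$.

Thus $a_\infty\xi$ is a continuous periodic vector field. It is locally a uniform limit of gradients, so it equals $\nabla g$, where $g\in\cC^1(\bR^m)$ is the sum of a periodic function and a linear function $l$. The series shows that $g\circ f_\theta-g-\xi\cdot\omega$ is constant. This forces $l\circ A=l$, hence $l=0$, which contradicts \ref{A2}.
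\end{proof}

\subsection{The gradient estimate}
Write $\|v\|_h^2=\int v^2h$. By Lemma \ref{lem:frozen}(c), $\cM h/h=1+\cO(\ve)$ in $\cC^l$ for $l\le r-2$. Moreover, every $z$-derivative of $p_\iota$, $x_\iota$ or $\omega_\iota$ carries a factor $\ve$. Hence, for $|\beta|\le l\le r-2$,
\begin{equation}\label{eq:comm}
\|h^{-1}\cM(hv)-\cP v\|_{H^l}+\|\partial_z^\beta\cP v-\cP\partial_z^\beta v\|_{H^{l-|\beta|}}\le C_N\ve\|v\|_{H^l}.
\end{equation}
We also have $\int\cP g\,\cM h=\int gh$. In particular $\int\cP g\le\Const\int g$ for $g\ge0$. Since $\cP((\cQ v)^2)=\cP(v^2)-(\cP v)^2$, it also follows that
\begin{equation}\label{eq:pyth}
\|\cP v\|_h^2\le(1+C_N\ve)\|v\|_h^2-\|\cQ v\|_h^2 .
\end{equation}

The following lemma is the heart of the argument.

\begin{lem}\label{lem:key}
Let $\cN=\|\cQ v\|+\|\cQ\nabla_zv\|+\ve\|v\|_{H^1}$. For large $N$,
\[
\|\nabla\cP v\|\le\Const\lambda^{-N}\|\nabla v\|+C_N\cN .
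\]
\end{lem}

\begin{proof}
We may assume that $v$ is smooth with compact support. Let $V=\cP v$ and $w_\iota=v_\iota-V=(\cQ v)_\iota$. For a family $g=(g_\iota)$ write $\|g\|_p^2=\int\sum_\iota p_\iota|g_\iota|^2$. By the chain rule and \eqref{eq:comm},
\begin{equation}\label{eq:w}
\|w\|_p+\|\nabla_zw\|_p\le C_N\cN .
\end{equation}

Set $E_\iota=\nabla_xv_\iota+a_\iota\nabla_zv_\iota$. By the chain rule, $E_\iota$ equals $(\partial_xx_\iota)^{\mathsf T}(\nabla_xv)_\iota$ up to an error $C_N\ve|(\nabla v)_\iota|$. So $\|E\|_p\le\Const\lambda^{-N}\|\nabla v\|$. Substituting $v_\iota=V+w_\iota$,
\begin{equation}\label{eq:branch}
\nabla_xV+a_\iota\nabla_zV=E_\iota-a_\iota\nabla_zw_\iota-\nabla_xw_\iota .
\end{equation}
Below, $\Xi$ stands for a quantity of the form $\Const\lambda^{-N}\|\nabla v\|+C_N\cN$.

First we average \eqref{eq:branch} with the weights $p_\iota$. Since $\sum p_\iota w_\iota=0$, we have $\sum p_\iota\nabla_xw_\iota=-\sum w_\iota\nabla_xp_\iota$. Therefore
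\begin{equation}\label{eq:key1}
\|\nabla V\|\le\Const\|\nabla_zV\|+\Xi .
\end{equation}

Next, let $M_\iota=p_\iota(a_\iota-\bar a)$. Take the scalar product of \eqref{eq:branch} with $M_\iota\nabla_zV$, sum over $\iota$ and integrate. As $\sum M_\iota=0$, the left side becomes
\[
\int\sum_\iota p_\iota|(a_\iota-\bar a)\nabla_zV|^2\ge c_0\|\nabla_zV\|^2 .
\]
The first two terms on the right contribute at most $\Xi\|\nabla_zV\|$.

The last term contains $\nabla_xw_\iota$, which \eqref{eq:w} does not control. We exchange the two derivatives. If $M$ is the $(i,j)$ entry of $M_\iota$, then
\begin{align*}
M\,\partial_{z_j}V\,\partial_{x_i}w_\iota={}&M\,\partial_{x_i}V\,\partial_{z_j}w_\iota-w_\iota\big(\partial_{x_i}M\,\partial_{z_j}V-\partial_{z_j}M\,\partial_{x_i}V\big)\\
&+\partial_{x_i}(Mw_\iota\,\partial_{z_j}V)-\partial_{z_j}(Mw_\iota\,\partial_{x_i}V).
\end{align*}
After summation over $\iota$ the second line integrates to zero. By \eqref{eq:w} the first line contributes at most $C_N\cN\|\nabla V\|$. We conclude that $c_0\|\nabla_zV\|^2\le\Xi\|\nabla V\|$. Together with \eqref{eq:key1}, this gives $\|\nabla V\|\le\Const\Xi$.
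\end{proof}

\subsection{The energy}
Fix $s$ as in Proposition \ref{prop:smooth}, and set
\[
\cD_l(u)=\|\nabla(u/h)\|_{H^{l-1}}^2 .
\]

\begin{lem}\label{lem:energy}
There are $N\in\bN$ and quadratic forms $\cE_l$, $1\le l\le s$, equivalent to $\|\cdot\|_{H^l}^2$ uniformly in $\ve$, with the following property. For all $u,\varrho\in H^l$, all vector fields $\bV\in H^{l+1}$ and all $\tau>0$,
\begin{equation}\label{eq:energy}
\begin{split}
\cE_l\big(\cM(u+\varrho+\dv\bV)\big)\le{}&(1+\Const\ve+\tau^{-1})\cE_l(u)-\const\cD_l(u)\\
&+\Const\big(\|\varrho\|_{H^l}^2+\tau\|\varrho^\flat\|^2+\|\bV\|_{H^{l+1}}^2\big).
\end{split}
\end{equation}
Moreover, for $0<\varkappa\le1$,
\begin{equation}\label{eq:split}
\cE_l(u)\le\Const\varkappa^{-2}\cD_l(u)+\Const\int_{|\sigma|\le\varkappa}|\hat u(\sigma)|^2d\sigma .
\end{equation}
\end{lem}

\begin{proof}
We first claim that, for large $N$ and $l\le s$,
\begin{equation}\label{eq:top}
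\|\nabla^l\cP v\|^2\le\tfrac12\|\nabla^lv\|^2+C_N\big(\|\nabla_z^lv\|^2+\|\nabla v\|^2+\|\cQ v\|^2\big).
\end{equation}
Expanding $\sum_\iota\nabla^l(p_\iota v_\iota)$ gives three kinds of terms.
\begin{itemize}
\item The terms in which $v$ is not differentiated add up to $\sum_\iota(\nabla^lp_\iota)(\cQ v)_\iota$, because $\sum p_\iota=1$.
\item The terms containing $\nabla_x^lv$ carry the weight $p_\iota$ and $l$ factors $Dx_\iota$. Their norm is at most $\Const\lambda^{-N}\|\nabla^lv\|$.
\item All other terms contain $\partial_x^\alpha\partial_z^\beta v$ with $1\le|\alpha|+|\beta|\le l$ and $|\alpha|<l$. By Plancherel's identity and Young's inequality, such a derivative has norm at most $\eta\|\nabla^lv\|+C_\eta(\|\nabla_z^lv\|+\|\nabla v\|)$, for any $\eta>0$.
\end{itemize}
This proves \eqref{eq:top}. We now fix $N$ so large that \eqref{eq:top} holds and the factor $\Const\lambda^{-N}$ in Lemma \ref{lem:key} is at most $\frac12$.

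Let
\[
\mathsf E(v)=A_1\big(\|v\|_h^2+\|\nabla_zv\|_h^2\big)+\|\nabla v\|^2 .
\]
Apply \eqref{eq:pyth} to $v$ and to $\nabla_zv$, and use \eqref{eq:comm} and Lemma \ref{lem:key}. For $A_1$ large we get
\[
\mathsf E(\cP v)\le(1+\Const\ve)\mathsf E(v)-\tfrac12\|\nabla v\|^2-\|\cQ v\|^2 .
\]
For $u=hv$ define
\[
\cE_l(u)=A_2\sum_{|\beta|<l}\mathsf E(\partial_z^\beta v)+\|\nabla^lv\|^2 .
\]
If $A_2$ is large, the dissipation of the sum absorbs the last three terms of \eqref{eq:top}. Using \eqref{eq:comm} again, we obtain
\begin{equation}\label{eq:energy0}
\cE_l(\cM u)\le(1+\Const\ve)\cE_l(u)-\const\cD_l(u).
\end{equation}

Now apply \eqref{eq:energy0} to $u+g$, where $g=\varrho+\dv\bV$. We have
\[
\cD_l(u+g)\ge\tfrac12\cD_l(u)-\Const\|g\|_{H^l}^2 .
\]
The form $\cE_l(u)$ is the sum of $A_1A_2\|v\|_h^2$ and a nonnegative form bounded by $\Const\cD_l(u)$. Hence
\[
\cE_l(u+g)\le\cE_l(u)+\Const\Big(\Big|\int vg\Big|+\cD_l(u)^{1/2}\|g\|_{H^l}+\|g\|_{H^l}^2\Big).
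\]
Poincar\'e's inequality on $\bT^m$ and an integration by parts give
\[
\Big|\int vg\Big|\le\Const\|\nabla v\|(\|\varrho\|+\|\bV\|)+\|v\|\,\|\varrho^\flat\| .
\]
Young's inequality now yields \eqref{eq:energy}.

Finally, since $\int h\,dx=1$, we have $\|v-u^\flat\|\le\Const\|\nabla_xv\|$ and
\[
\nabla u^\flat=\int h\nabla_zv\,dx+\int(v-u^\flat)\nabla_zh\,dx .
\]
So $\|\nabla u^\flat\|\le\Const\|\nabla v\|$. Splitting the Plancherel integral for $\|u^\flat\|^2$ at $|\sigma|=\varkappa$ gives \eqref{eq:split}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:smooth}]
From \eqref{eq:energy0}, and \eqref{eq:split} with $\varkappa=1$, we get
\[
\cE_s(\cM u)\le\gamma\,\cE_s(u)+\Const\|u\|_{L^1}^2 .
\]
The operator $\cL$ is bounded on $H^s$ and does not increase the $L^1$ norm, so (a) follows by iteration.

For (b) we need a more precise commutator than \eqref{eq:comm}. If $\mathbf e_i$ is the unit vector in the direction $z_i$, then $(DF^N)^{-1}\mathbf e_i=\mathbf e_i+\ve\mathbf B_i$, with $\mathbf B_i$ bounded in $\cC^{r-1}$ as a function of $(x,\theta)$. By duality,
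\[
\partial_{z_i}\cM u=\cM\big(\partial_{z_i}u+\ve\dv(u\mathbf B_i)\big).
\]
Iterating, for $|\beta|=j<s$ we find $\partial_z^\beta\cM u=\cM(\partial_z^\beta u+\dv\bV_\beta)$. Each term of $\bV_\beta$ is, for some $1\le i\le j$, the product of $\ve^i$, a coefficient involving at most $j-1$ derivatives of the fields $\mathbf B$, and a derivative of order at most $i-1$ of $\nabla_z^{j-i}u$. Hence, for $1\le k\le T\ve^{-1}$,
\begin{equation}\label{eq:Vbeta}
k^j\|\bV_\beta\|_{H^{s-j+1}}^2\le\Const\sum_{i=1}^j(k\ve^2)^i\,k^{j-i}\|\nabla_z^{j-i}u\|_{H^{s-j+i}}^2\le\frac{\Const}k\|u\|_{s,k}^2 .
\end{equation}

Define
\[
\cF_k(u)=\sum_{|\beta|<s}k^{|\beta|}\cE_{s-|\beta|}(\partial_z^\beta u),\qquad\cG_k(u)=\sum_{|\beta|<s}k^{|\beta|}\cD_{s-|\beta|}(\partial_z^\beta u).
\]
Then $\cF_k$ is uniformly equivalent to $\|\cdot\|_{s,k}^2$, and $\cF_{k+N}\le(1+\Const/k)\cF_k$. Apply \eqref{eq:energy} with $\tau=k$ to each $\partial_z^\beta e_{k+N}$, and use \eqref{eq:Vbeta} for $u=e_k+\varrho_k$. This gives
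\[
\cF_{k+N}(e_{k+N})\le\Big(1+\frac{\Const}k\Big)\cF_k(e_k)-\const\cG_k(e_k)+\Const B_0^2k^{-2b-\frac d2-1}.
\]
For $k\ge R^2$, \eqref{eq:split} with $\varkappa=R/\sqrt k$ gives
\[
\cF_k(e_k)\le\Const\frac k{R^2}\cG_k(e_k)+C_RB_0^2k^{-2b-\frac d2}.
\]

In the last two displays $\Const$ and $\const$ do not depend on $R$. Let $q=s+4b+d$. We can therefore fix $R$ so large that
\[
\cF_{k+N}(e_{k+N})\le\Big(1-\frac{qN}k\Big)\cF_k(e_k)+\Const B_0^2k^{-2b-\frac d2-1}.
\]
Multiply by $(k+N)^q$, use $(k+N)^q(1-qN/k)\le k^q$, and sum over $k$. With $k_0=\min\cI\le2\sqrt n$ we get
\[
n^q\cF_n(e_n)\le\Const B_0^2\big(k_0^{q+s}+n^{q-2b-\frac d2}\big)\le\Const B_0^2\,n^{q-2b-\frac d2}.\qedhere
\]
\end{proof}

\section{Removing the regularization}\label{sec:remove}

Here we prove Proposition \ref{prop:remove}. Let $s_0=\lfloor d/2\rfloor+1$, which is at most $r-2$ in both theorems. By Proposition \ref{prop:smooth}(a) there is $c_1>0$ such that, with $\eta_0=e^{-c_1n}$,
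\begin{equation}\label{eq:eta0}
\|u_k^{\eta_0}\|_{H^{s_0}}\le\Const\qquad\text{for }k\ge n/2 .
\end{equation}
Let $\nu$ be the law of $z_n$, and let $\nu_i=(u_n^{\eta_i})^\flat$ for $i=0,1$. By \eqref{eq:weak}, \eqref{eq:start}, \eqref{eq:eta0} and Fourier inversion, for every $L\ge1$,
\[
\|\nu_0-\nu_1\|_\infty\le\Const\big(\eta_1L^{d+1}+L^{-1/2}\big).
\]
For $L=\eta_1^{-1/(d+2)}$ this is $\cO(e^{-\const n^{1/3}})$. It therefore remains to show that
\begin{equation}\label{eq:goal}
\Big|\nu(E)-\int_E\nu_0\Big|\le\Const e^{-\const n}\qquad\text{for admissible }E .
\end{equation}

\subsection{Convex sets}
Both measures are supported in a ball of radius $\Const n$, and we may assume that $E$ lies in this ball. The $\sqrt{\eta_0}$-neighborhood of the boundary of the convex set $E$ has volume $\cO(n^{d-1}\sqrt{\eta_0})$. So there are functions $\vf_-\le\mathbf 1_E\le\vf_+$ with
\[
\|\vf_\pm\|_{\cC^1}\le\Const\eta_0^{-1/2},\qquad\int(\vf_+-\vf_-)\le\Const n^{d-1}\sqrt{\eta_0}.
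\]
Since $\|\nu_0\|_\infty\le\Const$ by \eqref{eq:eta0}, the bound \eqref{eq:goal} follows from \eqref{eq:weak}.

\subsection{Borel sets}
Let $d=1$, and let $X,Z,W$ be as in Lemma \ref{lem:graph}. Write
\[
d\mu_z=\rho_{\eta_0}(X)W\,dy,
\]
a probability measure on $\bT_n$. Then $\nu_0\,dz$ is the average of the measures $Z(\cdot,z)_*\mu_z$ with respect to $\psi_{\eta_0}(z-z_*)\,dz$. We first show that the image graphs are rarely close to horizontal.

\begin{lem}\label{lem:slope}
Let $\beta=\eta_0^{1/3}$. Then
\[
\int\mu_z\big(|\nabla_yZ|\le2\beta\big)\,\psi_{\eta_0}(z-z_*)\,dz\le\Const e^{-\const n}.
\]
\end{lem}

\begin{proof}
We say that the hyperplane $\{dz=\alpha\cdot dx\}$ has slope $\alpha$. By Lemma \ref{lem:graph}, up to time $n$ the images of the initial graphs have slopes bounded by a constant $M_0$. Call a hyperplane \emph{flat} if it has a slope $\alpha$ with $|\alpha|\le M_0+1$.

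A flat hyperplane at $\fh_\iota(q)$ is mapped by $DF^N$ to a hyperplane at $q$ whose slope is within $3\lambda^{-N}(M_0+1)$ of $a_\iota(q)$. By \eqref{eq:uni}, two of the $a_\iota(q)$ are at distance at least $\sqrt{c_0}$. Choose $N$ large for the purposes of this proof. Then every hyperplane at every point has at least one $F^N$-preimage that is not flat.

Let $\cZ_j$ be the set of $q\in\bX$ with the following property: the hyperplane $\{dz=0\}$ at $F^{jN}q$ pulls back to a flat hyperplane at $F^{iN}q$ for each $0\le i<j$. The weights $p_\iota$ are bounded below, so induction along the tree of preimages gives $\cP^j\mathbf 1_{\cZ_j}\le\gamma^j$. For $jN\le n$ it follows that
\[
\cM^j(h\mathbf 1_{\cZ_j})\le(1+\Const\ve)^jh\,\cP^j\mathbf 1_{\cZ_j}\le\Const\gamma^j .
\]
Since $\cM$ preserves integrals and $F$ moves $z$ by a bounded amount,
\begin{equation}\label{eq:Zj}
\big|\cZ_j\cap\{|z-z_*|\le\Const n\}\big|\le\Const n\gamma^j .
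\end{equation}

The matrices $DF^N$ and their inverses are uniformly bounded. So one pullback multiplies angles between hyperplanes by at most a constant $\Lambda$. Take $j=\lfloor c_2n\rfloor$, with $c_2>0$ so small that $jN\le n/2$ and $\beta\Lambda^j\to0$.

If an image graph has slope at most $2\beta$ at time $n$, then the first $j$ pullbacks of the horizontal hyperplane make an angle $o(1)$ with the earlier image graphs. They are therefore flat, and the orbit is in $\cZ_j$ at time $n-jN$. By \eqref{eq:eta0}, \eqref{eq:Zj} and Cauchy--Schwarz, this event has probability
\[
\int_{\cZ_j}u_{n-jN}^{\eta_0}\le\Const(n\gamma^j)^{1/2}.\qedhere
\]
\end{proof}

Let $\kappa:\bR^m\to[0,1]$ be smooth, equal to $0$ on the unit ball and to $1$ outside the ball of radius $2$. For $\vf\in\cC^1(\bR)$ with $|\vf|\le1$, set
\[
I_z(\vf)=\int\vf(Z)\,\kappa(\nabla_yZ/\beta)\,d\mu_z .
\]
When we differentiate in $z$, the derivative $\vf'$ appears in one term. There we substitute
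\[
\vf'(Z)=\frac{\nabla_yZ}{|\nabla_yZ|^2}\cdot\nabla_y[\vf(Z)]
\]
and integrate by parts on $\bT_n$. The bounds of Lemma \ref{lem:graph}, together with $\|\rho_{\eta_0}\|_{W^{1,1}}\le\Const$, then give $|\partial_zI_z(\vf)|\le\Const\beta^{-2}$. Hence
\[
|I_z(\vf)-I_{z_*}(\vf)|\le\Const\eta_0^{1/3}\qquad\text{for }|z-z_*|\le\eta_0 .
\]
Averaging over $z$ and using Lemma \ref{lem:slope}, we get
\[
I_{z_*}(\vf)=\int\vf\,\nu_0+\cO(e^{-\const n}).
\]
The case $\vf=1$ shows that the cutoff removes a mass $\cO(e^{-\const n})$ from $\mu_{z_*}$. Replacing $\rho_{\eta_0}$ by $\rho$ costs $\cO(\eta_0)$. So we also have $I_{z_*}(\vf)=\int\vf\,d\nu+\cO(e^{-\const n})$. Taking the supremum over $\vf$ proves \eqref{eq:goal} for all Borel sets, and with it Proposition \ref{prop:remove}.\qed

\section{The characteristic function}\label{sec:char}

Here we prove Proposition \ref{prop:char}, by constructing an almost conserved quantity. Set
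\[
\delta=n^{-1/2},\qquad t=\ve n,\qquad\text{so that}\qquad\ve=t\delta^2 .
\]
We treat $t\in[0,T]$ as a parameter and use the time $\vs=k/n\in[0,1]$. The operators $\Pi_\theta$ and $\cR_\theta$ are defined in Appendix \ref{app:frozen}.

\subsection{The phase}
Let $\zeta(\vs,\theta)=\partial_\theta\bar\theta(t(1-\vs),\theta)^{\mathsf T}\xi$, and define
\begin{align*}
S(\vs,\theta)&=\frac12\int_\vs^1\langle\Gamma\zeta,\zeta\rangle\big(\vs',\bar\theta(t(\vs'-\vs),\theta)\big)\,d\vs',\\
\phi(\vs,\theta)&=i\delta\ve^{-1}\xi\cdot\big[\bar\theta(t(1-\vs),\theta)-\bar\theta(t,\theta_*)\big]-S(\vs,\theta).
\end{align*}
Then $\phi(1,\theta_n)=i\xi\cdot Y_n$ and $\phi(0,\theta_*)=-\frac12\langle\Sigma_t\xi,\xi\rangle$. Also
\begin{equation}\label{eq:transportS}
(\partial_\vs+t\bar\omega\cdot\partial_\theta)S=-\tfrac12\langle\Gamma\zeta,\zeta\rangle .
\end{equation}
For $|\xi|\le\delta^{-1}$, the function $e^\phi$ and its $z$-derivatives of order at most $r-2$ are $\cO(1)$.

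The increment of the phase in one step is
\[
\Omega(\vs,x,\theta)=\phi(\vs+\delta^2,\theta+t\delta^2\omega(x,\theta))-\phi(\vs,\theta).
\]
If $r=\infty$, it is smooth in $(\delta,t,\vs,x,\theta)$, including at $\delta=0$ and $t=0$. It is a polynomial of degree at most two in $\xi$, and it is bounded for $|\xi|\le\delta^{-1}$. Its expansion is
\begin{equation}\label{eq:Omega}
\Omega=\delta\Omega_1+\delta^2\Omega_2+\cO(\delta^3),\qquad\Omega_1=i\zeta\cdot\ho,\qquad\Omega_2=-(\partial_\vs+t\omega\cdot\partial_\theta)S .
\end{equation}
By \eqref{eq:transportS} and the definition of $\Gamma$,
\begin{equation}\label{eq:cancel}
\Leb[\Omega_1h_\theta]=0,\qquad\Leb\Big[\big(\Omega_2+\tfrac12\Omega_1^2\big)h_\theta+\Omega_1\cR_\theta\cL_\theta(\Omega_1h_\theta)\Big]=0 .
\end{equation}

Given $u_0$, we put $u_k=\cL^ku_0$ and $w_k=e^{\phi(k/n,\cdot)}u_k$. Then $w_{k+1}=\cL(e^\Omega w_k)$, with $\Omega$ evaluated at $\vs=k/n$.

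\subsection{One step}
For a family $\ell(\theta)$ of linear functionals acting on functions on $\bT^m$, write
\[
\langle\ell,w\rangle=\int\ell(\ve z)[w(\cdot,z)]\,dz .
\]

\begin{lem}\label{lem:step}
Let $J\ge1$ and $1\le s\le r-1$. Suppose that $\partial_\theta^\alpha\ell$ is uniformly bounded on $W^{s-1,1}$ for $|\alpha|<J$, and has norm at most $B_1$ on $W^{s,1}$ for $|\alpha|=J$. Then, for compactly supported $w\in\cC^s$,
\[
\Big|\langle\ell,\cL w\rangle-\sum_{|\alpha|<J}\frac{\ve^{|\alpha|}}{\alpha!}\big\langle\partial_\theta^\alpha\ell,\cL_\theta(\omega^\alpha w)\big\rangle\Big|\le\Const B_1\ve^J\|w\|_{W^{s,1}} .
\]
\end{lem}

\begin{proof}
For $\tau\in[0,1]$ let $\cL^{(\tau)}$ be the transfer operator of $(x,z)\mapsto(f,z+\tau\omega)$. These operators are uniformly bounded on $W^{s,1}(\bX)$ and interpolate between $\cL_\theta$ and $\cL$. By duality,
\[
\partial_\tau\cL^{(\tau)}w=-\dv_z\cL^{(\tau)}(\omega w).
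\]
An integration by parts in $z$ gives
\[
\partial_\tau\langle\ell,\cL^{(\tau)}w\rangle=\ve\sum_{i=1}^d\langle\partial_{\theta_i}\ell,\cL^{(\tau)}(\omega_iw)\rangle,
\]
where $\omega_i$ are the components of $\omega$. Iterate this identity and apply Taylor's formula in $\tau$.
\end{proof}

\subsection{The expansion to all orders}

\begin{proof}[\bf Proof of Proposition \ref{prop:char}(b)]
Let $J=K+2$. Choose $\psi\in\cC_c^\infty(\bR^d)$ with integral $1$ and vanishing moments of orders $1,\dots,J-1$. Let
\[
u_0(x,z)=\rho(x)\psi(z-z_*-G(x)).
\]
By \eqref{eq:Phi} with $j=J$, applied to $\vf(z)=e^{i\delta\xi\cdot(z-\bar z_n)}$,
\begin{equation}\label{eq:deconv}
\bE e^{i\xi\cdot Y_n}=\int w_n+\cO\big(\delta^J(1+|\xi|)^J\big).
\end{equation}
By \eqref{eq:Ws1}, $\|w_k\|_{W^{s,1}}\le\Const$ for every $s$ and all $k\le n$.

Call a family of functionals a \emph{symbol} if it depends smoothly on $(\vs,t,\theta)\in[0,1]\times[0,T]\times\bT^d$, and each of its derivatives is uniformly bounded on some $W^{s,1}$. We also allow polynomial dependence on $\xi$. By Lemma \ref{lem:frozen}(a), symbols are preserved by differentiation and by composition with $\cL_\theta$, with $\cR_\theta$, and with multiplication by smooth functions. A sequence of symbols $b(l)$, $l\ge0$, is \emph{decaying} if each of these bounds decays exponentially in $l$.

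We look for an almost conserved quantity $\langle L_k,w_k\rangle$ with $L_n=\Leb$, in the form
\[
L_k=\sum_{j=0}^J\delta^j\big(\ell_j(k/n)+b_j(n-k)\big).
\]
Here the $\ell_j$ are symbols, and the $b_j$ are decaying and independent of $\vs$.

\smallskip
\emph{The bulk terms.} In view of Lemma \ref{lem:step}, we require that the formal series $\ell=\sum\delta^j\ell_j$ satisfy $\cK\ell=\ell$, where
\[
(\cK\ell)[g]=\sum_{i,\alpha}\frac{\delta^{2i}(t\delta^2)^{|\alpha|}}{i!\,\alpha!}(\partial_\vs^i\partial_\theta^\alpha\ell)\big[\cL_\theta(\omega^\alpha e^\Omega g)\big].
\]
Write $\cK=\sum\delta^j\cK_j$. The first terms are $\cK_0\ell=\ell\cL_\theta$, $(\cK_1\ell)[g]=\ell[\cL_\theta(\Omega_1g)]$ and
\[
(\cK_2\ell)[g]=\ell\big[\cL_\theta((\Omega_2+\tfrac12\Omega_1^2)g)\big]+(\partial_\vs\ell)[\cL_\theta g]+t\sum_{i=1}^d(\partial_{\theta_i}\ell)[\cL_\theta(\omega_ig)].
\]
The equation of order $j$ is
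\[
\ell_j(1-\cL_\theta)=\mathsf F_j,\qquad\text{where}\quad\mathsf F_j=\sum_{i=1}^j\cK_i\ell_{j-i}.
\]
We set
\begin{equation}\label{eq:ellj}
\ell_j=c_j\Leb+\mathsf F_j\cR_\theta ,
\end{equation}
with scalar functions $c_j=\ell_j[h_\theta]$ to be determined. Since $\cR_\theta(1-\cL_\theta)=1-\Pi_\theta$, the equation of order $j$ holds if and only if $\mathsf F_j[h_\theta]=0$.

By the first identity in \eqref{eq:cancel}, $\mathsf F_1[h_\theta]=0$, and $c_{j+1}$ does not enter $\mathsf F_{j+2}[h_\theta]$. By the second identity, the contribution of $c_j$ to $\mathsf F_{j+2}[h_\theta]$ is
\[
\big(\cK_2(c_j\Leb)\big)[h_\theta]+c_j\Leb\big[\Omega_1\cR_\theta\cL_\theta(\Omega_1h_\theta)\big]=(\partial_\vs+t\bar\omega\cdot\partial_\theta)c_j .
\]
So the solvability conditions are the transport equations
\begin{equation}\label{eq:cj}
(\partial_\vs+t\bar\omega\cdot\partial_\theta)c_j=\text{a function determined by }c_0,\dots,c_{j-1},
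\end{equation}
where the right side is zero for $j=0$. They can be integrated along the averaged flow, with arbitrary data at $\vs=1$. We take $c_0=1$, so that $\ell_0=\Leb$.

\smallskip
\emph{The boundary layer.} We require that $b=\sum\delta^jb_j$ satisfy $b(0)+\ell(1)=\Leb$ and
\[
b(l+1)[g]=\sum_\alpha\frac{(t\delta^2)^{|\alpha|}}{\alpha!}\,\partial_\theta^\alpha b(l)\Big[\cL_\theta\big(\omega^\alpha e^{\Omega(1-(l+1)\delta^2,\cdot)}g\big)\Big],
\]
again as formal series. We take $b_0=0$. For $j\ge1$ the conditions read
\[
b_j(0)=-\ell_j(1),\qquad b_j(l+1)=b_j(l)\cL_\theta+\mathsf G_j(l).
\]
Here $\mathsf G_j(l)$ is linear in $b_0(l),\dots,b_{j-1}(l)$ and their derivatives, with coefficients polynomial in $l$.

Suppose that all terms of order less than $j$ have been constructed. Then $\mathsf G_j$ is decaying. Solve \eqref{eq:cj} with
\[
c_j(1,\theta)=\sum_{l\ge0}\mathsf G_j(l)[h_\theta].
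\]
This determines $\ell_j$, and then $b_j$. With this choice,
\[
b_j(l)=b_j(0)(\cL_\theta^l-\Pi_\theta)+\sum_{i<l}\mathsf G_j(i)(\cL_\theta^{l-1-i}-\Pi_\theta)-\sum_{i\ge l}\mathsf G_j(i)\Pi_\theta .
\]
By Lemma \ref{lem:frozen}(a) this sequence is decaying, which completes the induction.

\smallskip
\emph{Conclusion.} Apply Lemma \ref{lem:step} to $\langle L_{k+1},\cL(e^\Omega w_k)\rangle$. Then expand $e^\Omega$ and $\ell_j(\vs+\delta^2)$ in $\delta$ by Taylor's formula. In the layer terms we do this with $\vs=1-(l+1)\delta^2$, where $l=n-k-1$; the resulting powers of $l$ are absorbed by the decay of $b_j(l)$. By construction, the terms of order at most $J$ add up to $\langle L_k,w_k\rangle$. Hence, for some $D$,
\[
|\langle L_{k+1},w_{k+1}\rangle-\langle L_k,w_k\rangle|\le\Const\delta^{J+1}(1+|\xi|)^D .
\]
Summing over the $\delta^{-2}$ steps gives
\[
\int w_n=\langle L_0,w_0\rangle+\cO\big(\delta^{K+1}(1+|\xi|)^D\big).
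\]
Up to the exponentially small terms $b_j(n)$,
\[
\langle L_0,w_0\rangle=\sum_{j\le J}\delta^j\int e^{\phi(0,\theta_*+t\delta^2z)}\,\ell_j(0,\theta_*+t\delta^2z)\big[\rho\,\psi(z-G)\big]\,dz .
\]
In this integral $z$ is bounded, and $\phi(0,\theta_*+t\delta^2z)-\phi(0,\theta_*)$ is smooth in $(\delta,t)$ and vanishes at $\delta=0$. Expanding in $\delta$ and using \eqref{eq:deconv} gives the stated estimate, possibly with a larger $D$. Finally, letting $n\to\infty$ with $t>0$ and $\xi$ fixed shows that the polynomials $q_j$ depend neither on $K$ nor on $\psi$.
\end{proof}

\begin{rem}\label{rem:q1}
The last formula gives, with everything evaluated at $(\vs,\theta)=(0,\theta_*)$,
\[
q_1=c_1+i\zeta\cdot\int\big(G\rho+\ho\,\cR_\theta\rho\big)\,dx,
\]
where $c_1$ does not depend on $G$ or $\rho$. Take $G=0$ and $\rho=h_\theta+(1-\cL_\theta)g$, with $g$ smooth and small. The integral then equals $\int\ho g$, which is not always zero by \ref{A2}. So $q_1$ cannot vanish for all such $\rho$, as claimed in Remark \ref{rem:sharp}(a).
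\end{rem}

\subsection{Four derivatives}

\begin{proof}[\bf Proof of Proposition \ref{prop:char}(a)]
Now $|\xi|\le R$, and constants may depend on $R$. We truncate the previous construction at order two and omit the boundary layer.

Let $u_0=\rho_\delta(x)\psi_1(z-z_*-G(x))$. By \eqref{eq:Phi} with $j=1$, using this initial density changes $\bE e^{i\xi Y_n}$ by $\cO(\delta)$. Since $\|u_0\|_{W^{2,1}}\le\Const\delta^{-1}$, \eqref{eq:Ws1} gives
\begin{equation}\label{eq:uk}
\|u_k\|_{W^{1,1}}\le\Const,\qquad\|u_k\|_{W^{2,1}}\le\Const(1+\gamma^k\delta^{-1}).
\end{equation}

By Lemma \ref{lem:frozen}(b) the flow $\bar\theta$ is $\cC^2$, so $\zeta$ and $S$ are $\cC^1$. The formula for $S$ makes sense for all real $\vs$. In the definitions of $\phi$, $\Omega$, $\Omega_2$ and $w_k$ we replace $S$ by its mollification at scale $\delta$ in $(\vs,\theta)$. This changes $S$ by $\cO(\delta)$, keeps its first derivatives bounded, and makes its second derivatives $\cO(\delta^{-1})$.

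Since $\bar\omega$ and $\langle\Gamma\zeta,\zeta\rangle$ are Lipschitz, \eqref{eq:transportS} and the second identity of \eqref{eq:cancel} now hold up to $\cO(\delta)$. By Taylor's formula, \eqref{eq:Omega} holds with a remainder $\cO(\delta^3)$ in $\cC^1(\bT^m)$, uniformly in $(\vs,\theta)$.

Let $L(\vs)=\Leb+\delta\ell_1+\delta^2\ell_2$, where $\ell_j=\mathsf F_j\cR_\theta$ and
\[
\mathsf F_1[g]=\Leb[\Omega_1g],\qquad\mathsf F_2[g]=\Leb\big[(\Omega_2+\tfrac12\Omega_1^2)g\big]+\ell_1[\cL_\theta(\Omega_1g)].
\]
As functionals on $W^{1,1}$, we have $L=\Leb+\cO(\delta)$ and
\[
L\,\cL_\theta(e^\Omega\,\cdot\,)-L=\delta\,\mathsf F_1\Pi_\theta+\delta^2\mathsf F_2\Pi_\theta+\cO(\delta^3)=\cO(\delta^3).
\]
The first derivatives of $\Omega_2$ in $(\vs,\theta)$ are $\cO(\delta^{-1})$. Hence, by Lemma \ref{lem:frozen}(a), the first derivatives of $L$ in $(\vs,\theta)$ are $\cO(\delta)$ as functionals on $W^{2,1}$. Lemma \ref{lem:step} with $J=1$ and $s=2$ therefore gives, for $L_k=L(k/n)$,
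\[
|\langle L_{k+1},w_{k+1}\rangle-\langle L_k,w_k\rangle|\le\Const\delta^3\|u_k\|_{W^{2,1}} .
\]
By \eqref{eq:uk} these errors add up to $\cO(\delta)$. Thus
\[
\bE e^{i\xi Y_n}=\int w_n+\cO(\delta)=\int w_0+\cO(\delta)=e^{-\frac12\Sigma_t\xi^2}+\cO(\delta).\qedhere
\]
\end{proof}

\appendix

\section{Transfer operators of the fast dynamics}\label{app:frozen}

Let $\cB_s$ be either $\cC^s(\bT^m)$ or $W^{s,1}(\bT^m)$. We use two classical facts about $\cC^r$ expanding maps; see \cite{Bal,DKL}, and \cite{KL} for the uniformity in $\theta$.

First, $h_\theta$ is strictly positive, and for $1\le s\le r-1$, uniformly in $\theta$,
\begin{equation}\label{eq:gap}
\|\cL_\theta^lg\|_{\cB_s}\le\Const\gamma^l\|g\|_{\cB_s}\qquad\text{if }\Leb[g]=0 .
\end{equation}
Second, $\langle\Gamma\xi,\xi\rangle\ge0$, with equality only if $\xi\cdot\ho=g\circ f_\theta-g$ for some continuous $g$.

We set
\[
\Pi_\theta g=h_\theta\Leb[g],\qquad\cR_\theta=\sum_{l\ge0}(\cL_\theta^l-\Pi_\theta).
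\]
Thus $\cR_\theta(1-\cL_\theta)=1-\Pi_\theta$ and $\cR_\theta h_\theta=0$. We call a function $b$ on $\bT^m\times\bT^d$ \emph{regular} if $b$ and $\partial_xb$ are both $\cC^{r-2}$.

\begin{lem}\label{lem:frozen}
\begin{enumerate}
\item If $s\ge1$ and $s+|\alpha|\le r-1$, then
\[
\|\partial_\theta^\alpha(\cL_\theta^l-\Pi_\theta)g\|_{\cB_s}\le\Const\gamma^l\|g\|_{\cB_{s+|\alpha|}} .
\]
\item The function $h$ is regular, and $\cL_\theta$ and $\cR_\theta$ preserve regular functions. In particular $\bar\omega$ and $\Gamma$ are $\cC^{r-2}$.
\item If $b$ is regular, $N$ is fixed and $2\le s\le r-2$, then on $\bX$
\[
\|\cL^Nb-\cL_\theta^Nb\|_{\cC^s}\le\Const\ve,\qquad\|\nabla_z(\cL^Nb-\cL_\theta^Nb)\|_{\cC^{s-1}}\le\Const\ve^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\ne0$, the operator $\partial_\theta^\alpha\cL_\theta$ maps $\cB_{s+|\alpha|}$ boundedly into the functions of $\cB_s$ with zero mean. By Leibniz' rule, $\partial_\theta^\alpha(\cL_\theta^l)$ is a sum of $\cO(l^{|\alpha|})$ products. Each consists of at most $|\alpha|$ such derivatives, separated by powers of $\cL_\theta$. On a function with zero mean, \eqref{eq:gap} applies to each of these powers. This proves (a) when $\Leb[g]=0$.

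Apply this to the series
\[
h_\theta=1+\sum_{l\ge0}\cL_\theta^l(\cL_\theta1-1).
\]
We find that $\theta\mapsto\partial_\theta^\alpha h_\theta$ is continuous into $\cC^{r-1-|\alpha|}$ for $|\alpha|\le r-2$, which says that $h$ is regular. The general case of (a) follows from
\[
(\cL_\theta^l-\Pi_\theta)g=\cL_\theta^l(g-h_\theta\Leb[g]),
\]
and the rest of (b) follows from (a).

For (c), write $\cL^Nb=\sum_\iota|\det D\fh_\iota|\,b(x_\iota,\theta-\ve\omega_\iota)$, and note that $\cL_\theta^Nb$ is the value of this expression at $\ve=0$. Apply $\partial_x^\beta\partial_\theta^\alpha$ with $|\alpha|+|\beta|\le s$. We obtain derivatives of $b$ of order at most $s$, with coefficients that are Lipschitz in $\ve$. These derivatives of $b$ are Lipschitz, except possibly those of order $s$ in $\theta$ alone. If $|\alpha|<s$, the latter carry a factor $\ve\partial_x\omega_\iota$. Hence $\partial_x^\beta\partial_\theta^\alpha(\cL^Nb-\cL_\theta^Nb)$ is $\cO(\ve)$ if $|\alpha|<s$, and $\cO(1)$ if $|\alpha|=s$. Passing from $\theta$ to $z$ gives a further factor $\ve^{|\alpha|}$.
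\end{proof}

\section{The Gaussian approximate solution}\label{app:gauss}

Here we prove Lemma \ref{lem:gauss}. Let $\chi=-\cR_\theta\cL_\theta(\ho h)$. This function is regular and $\chi^\flat=0$. Define
\[
U_k=hg_k+\chi g_k',
\]
where primes on $g_k$ denote $z$-derivatives. We estimate $\cL^NU_k-U_{k+N}$ for $N\le k\le T\ve^{-1}$, and we use $\ve\le T/k$ freely.

For $s\in\{1,2\}$ write $w=\cO_s(k^{-a})$ if
\[
|\partial_x^\alpha\partial_z^jw|\le\Const\,k^{-a-\frac12\min\{j,1\}}\,k^{-1/2}e^{-\const(z-\bar z_k)^2/k}\qquad\text{for }|\alpha|+j\le s .
\]
The lemma follows by integration once we show that
\begin{equation}\label{eq:resid}
\cL^NU_k-U_{k+N}=\cO_2(k^{-1}),\qquad(\cL^NU_k)^\flat-g_{k+N}=\cO_1(k^{-3/2}).
\end{equation}
We abbreviate $g=g_k$, and note that $g^{(j)}=\cO_2(k^{-j/2})$.

\subsection{Evolution of the Gaussian}
Regard $k$ as a real variable. Let $\vartheta=\bar\theta(\ve k,\theta_*)$ and $V=k\Sigma_{\ve k}$. Then
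\[
\partial_k\bar z_k=\bar\omega(\vartheta),\qquad\partial_kV=2\ve\bar\omega'(\vartheta)V+\Gamma(\vartheta),
\]
and the second $k$-derivatives of $\bar z_k$ and $V$ are $\cO(\ve)$. Hence
\[
\partial_kg=-\big[\big(\bar\omega(\vartheta)+\bar\omega'(\vartheta)(\ve z-\vartheta)\big)g\big]'+\tfrac12\Gamma(\vartheta)g'',\qquad
\partial_k^2g=\bar\omega(\vartheta)^2g''+\cO_2(k^{-3/2}).
\]
We have $|\ve z-\vartheta|\le T|z-\bar z_k|/k$, and $\bar\omega,\Gamma\in\cC^2$. So we may evaluate the coefficients at $\theta=\ve z$, as we do from now on. Taylor's formula in $k$ gives
\begin{align}
g_{k+N}&=(1-\ve N\bar\omega')g-N\bar\omega g'+\tfrac12(N\Gamma+N^2\bar\omega^2)g''+\cO_1(k^{-3/2}),\label{eq:gN}\\
U_{k+N}&=hg+(\chi-N\bar\omega h)g'+\cO_2(k^{-1}).\label{eq:UN}
\end{align}

\subsection{Action of the transfer operator}
Let $\omega_N=\sum_{i<N}\omega(f_\theta^i(\cdot),\theta)$. The true displacement $\omega_N^\ve=\sum_{i<N}\omega\circ F_\ve^i$ differs from $\omega_N$ by $\cO(\ve)$ in $\cC^3(\bT^m\times\bT)$. In each branch of $\cL^NU_k$, expand $g(z-\omega_\iota)$ and $g'(z-\omega_\iota)$ about $z$. Then use Lemma \ref{lem:frozen}(c) with $s=2$ in the coefficients of $g'$ and $g''$. The result is
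\[
\cL^NU_k=(\cL^Nh)\,g+\cL_\theta^N(\chi-\omega_Nh)\,g'+\cL_\theta^N\big(\tfrac12\omega_N^2h-\omega_N\chi\big)\,g''+\cO_2(k^{-3/2}).
\]

To identify the coefficients, consider the operator $\cL_\theta(e^{p\omega}\,\cdot\,)$ for small $p$. By analytic perturbation theory, its leading eigenvalue is $\exp(p\bar\omega+\frac12p^2\Gamma+\cO(p^3))$. The eigenfunction with integral one is $h-p\chi+\cO(p^2)$. Expanding the eigenvalue equation for the $N$-th power to orders $p$ and $p^2$, we get
\[
\cL_\theta^N(\chi-\omega_Nh)=\chi-N\bar\omega h,\qquad\Leb\big[\tfrac12\omega_N^2h-\omega_N\chi\big]=\tfrac12(N\Gamma+N^2\bar\omega^2).
\]
Also $(\cL^Nh-h)g=\cO_2(k^{-1})$ by Lemma \ref{lem:frozen}(c). Comparing with \eqref{eq:UN} proves the first half of \eqref{eq:resid}.

For the second half, let $\tilde\theta(x,\theta)$ solve $\tilde\theta+\ve\omega_N^\ve(x,\tilde\theta)=\theta$. A change of variables gives
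\[
(\cL^Nh)^\flat=\int h(x,\tilde\theta)\,\partial_\theta\tilde\theta\,dx=1-\ve\,\partial_\theta\Leb[\omega_Nh]+\cO(\ve^2)=1-\ve N\bar\omega'+\cO(\ve^2).
\]
The $z$-derivative of the remainder is also $\cO(\ve^2)$. Indeed, this holds for $(\cL^Nh)^\flat-1$ by Lemma \ref{lem:frozen}(c), and for $\ve N\bar\omega'$ because $\bar\omega\in\cC^2$. Therefore
\[
(\cL^Nh)^\flat g=(1-\ve N\bar\omega')g+\cO_1(k^{-3/2}).
\]
Comparing with \eqref{eq:gN} completes the proof of \eqref{eq:resid}.\qed

\end{document}
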